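\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\CFP}{\mathrm{CFP}}
\newcommand{\CFPe}{\mathrm{CFP}^{\mathrm{e}}}
\newcommand{\Amb}{\mathbf{Amb}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Left}{\mathbf{Left}}
\newcommand{\Right}{\mathbf{Right}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\False}{\mathbf{False}}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\pick}{\mathbf{pick}}
\newcommand{\seq}{\mathrel{\mathbf{seq}}}
\newcommand{\caseof}[1]{\mathbf{case}\,#1\,\mathbf{of}\,}
\newcommand{\Conc}{\mathord{\downdownarrows}}
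\newcommand{\rt}[2]{#2|_{#1}}
\newcommand{\sapp}[2]{#1{\downarrow}#2}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tfix}[2]{\mathbf{fix}\,#1\,.\,#2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nat}{\mathbf{nat}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Bit}{\mathbf{B}}
\newcommand{\rea}{\mathbf{R}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\new}[1]{\langle #1\rangle^{\mathrm{new}}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\eqdef}{\stackrel{\mathrm{Def}}{=}}
\newcommand{\eqmu}{\stackrel{\mu}{=}}
\newcommand{\eqnu}{\stackrel{\nu}{=}}

\title{Extracting total Amb programs without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger and Tsuiki's Concurrent Fixed Point Logic ($\CFP$) yields
nondeterministic programs that are correct under every fair schedule.
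Their Program Extraction Theorem is confined to admissible formulas,
which keep concurrency out of the arguments and results of functions.
We prove a program extraction theorem for all formulas. The extracted
program is kept, and is run behind an interface that resolves choices
and shares their results. Every fair computation then realizes the
formula obtained by deleting the concurrency operator everywhere and
turning positive restrictions into implications. Functions in the result
may be nondeterministic. The theorem remains true if an elimination rule
for concurrency is added to the logic. We also extend the original,
domain-theoretic conclusion to functions on total data, for which we
extract deterministic programs. Counterexamples show that this
conclusion fails for partial data and for total functionals of type two,
and that negative restrictions cannot be turned into implications.
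\end{abstract}

\section{Introduction}\label{sec-intro}

A program that races two threads is useful only if its answer is right
whichever thread wins. The logic $\CFP$ of Berger and
Tsuiki~\cite{BT} produces such programs from proofs. It adds two
operators to the intuitionistic fixed point logic $\IFP$~\cite{IFP}. A
formula $\Conc(B)$ is realized by a pair $\Amb(a,b)$ of threads, at
least one of which terminates, and each of which realizes $B$ if it
terminates. A restriction $\rt{A}{B}$ specifies a single such thread
that must terminate when $A$ holds.

Let $A^-$ be the $\IFP$ formula obtained from $A$ by deleting $\Conc$
and replacing restrictions by implications. The Program Extraction
Theorem of~\cite{BT} states that every fair computation of a program
extracted from a proof of $A$ converges to a realizer of $A^-$ in a
Scott domain $D$. It assumes that $A$ is \emph{admissible}. Roughly, no
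function in a realizer of $A$ may accept or return anything concurrent.
The main application in~\cite{BT}, a conversion from infinite Gray code
to signed digits, is not admissible, and the theorem applies to it only
one argument at a time.

Two difficulties arise if one tries to drop this assumption. The first
is that $A^-$ may have no realizer in $D$, since the functions in $D$
are single-valued and a race is not. So nondeterministic functions have
to be admitted as realizers. The second is that such functions will then
be passed as arguments to extracted programs, which were verified only
for arguments in $D$. For example, let $\Bit(x)\eqdef x=0\lor x=1$ and
$B\eqdef\exists x\,\Bit(x)$. The formula
\[
 (\Conc(B)\to B)\to\exists x\,(\Bit(x)\land\Bit(x))
\]
has a proof whose program is
$\lambda g.\,(\lambda a.\,\Pair(a,a))\,(g\,\Amb(\Left,\Right))$.
Once $\Conc$ is deleted, the premise is $B\to B$, which the identity
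realizes. Before the identity can serve as $g$, it must be composed with
an operation that chooses between the arguments of $\Amb$. Under
call-by-name this choice is made twice, and the result may be
$\Pair(\Left,\Right)$, which is wrong.

We show that sharing the results of choices is all that is needed. We
add an operation $\pick$ that runs the race, give the language a heap
semantics, and interpret formulas in the resulting set $V$ of values. A
function realizes an implication if \emph{every} outcome of applying it
to a realizer of the premise realizes the conclusion. Our results are
the following.
\begin{enumerate}
\item \emph{All formulas} (Theorem~\ref{thm-pe}). For every formula $A$
there is an interface program with this property: if it is applied to a
program extracted from a proof of $A$, then every fair computation
realizes $A^\circ$ in $V$. Here $A^\circ$ is $A^-$, except that
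restrictions at negative positions are kept. The proof of $A$ may even
use the rule ``from $\Conc(B)$ infer $B$'', which is not realizable in
$D$.
\item \emph{Realizers in $D$} (Theorem~\ref{thm-det}). The original
conclusion extends from admissible to \emph{tame} formulas, in which
concurrency may occur in the results of functions on total data, such as
numbers, streams and trees. For these formulas $A^-$ is realized by a
deterministic program. The theorem of~\cite{BT} is a special case.
\item \emph{Limits} (Section~\ref{sec-limits}). The exception in (1)
cannot be removed. In (2), total data can be replaced neither by partial
data nor by total functionals of type two. In particular, the theorem
of~\cite{BT} becomes false if one merely omits the word ``admissible''.
\end{enumerate}

Section~\ref{sec-cfp} recalls $\CFP$ and the results of~\cite{BT} that
we use. Section~\ref{sec-ops} defines the heap semantics.
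Sections~\ref{sec-pe} and~\ref{sec-det} prove (1) and (2) and are
independent of each other. Section~\ref{sec-limits} treats Gray code and
the counterexamples. Related work is discussed in
Section~\ref{sec-conclusion}.

\section{Concurrent Fixed Point Logic}\label{sec-cfp}

The material of this section is from~\cite{BT,IFP}.

\subsection{Programs and types}

Programs are given by
\[
 M,N ::= a \mid \lambda a.\,M \mid M\,N \mid \sapp{M}{N} \mid \rec\,M
 \mid \bot \mid C(\vec M) \mid \caseof{M}\{Cl\},
\]
where $C$ is $\Amb$ or one of the \emph{data constructors}
$\Nil,\Left,\Right,\Pair$, and $Cl$ is a list of clauses
$C(\vec a)\to N$ with distinct constructors. We abbreviate
$\Left(\Nil)$ and $\Right(\Nil)$ to $\Left$ and $\Right$. A closed
program $M$ denotes an element $\val{M}$ of the Scott domain
\[
 D=(\Nil+\Left(D)+\Right(D)+\Pair(D\times D)+\Amb(D\times D)
    +\Fun(D\to D))_\bot .
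\]
Strict application $\sapp{a}{b}$ is $\bot$ if $b=\bot$, and $a\,b$
otherwise. Compact elements have a finite rank, which decreases when one
passes to the arguments of a constructor.

Types are built from variables and $\one$ by $+$, $\times$,
$\Rightarrow$, $\mathbf{fix}$ and $\Am$. A closed type denotes a subset
of $D$ that is closed downwards and under existing suprema. The elements
of $\Am(\rho)$ are $\bot$ and all $\Amb(a,b)$ with $a,b:\rho$. A fixed
point type is identified with its unfolding. A type is \emph{regular} if
its fixed points are contractive and strictly positive, and the argument
of every $\Am$ is, apart from leading $\mathbf{fix}$ binders, $\one$, a
sum, a product or a function type. We write $\vdash M:\rho$ for the
typing judgement of~\cite{BT}, which implies $\val{M}:\rho$. The type
$\nat\eqdef\tfix{\alpha}{\one+\alpha}$ contains the unary numerals
$\underline n$.

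The possible results of resolving the choices in $a\in D$ form the set
$\data(a)$. This is the largest relation such that $d\in\data(a)$
implies one of:
\begin{itemize}
\item[(d1)] $a\in\{\bot,\Amb(\bot,\bot)\}$ and $d=\bot$;
\item[(d2)] $a=\Amb(a_1,a_2)$, and $a_i\ne\bot$ and $d\in\data(a_i)$ for
some $i$;
\item[(d3)] $a=C(\vec a)$ and $d=C(\vec d)$ for a data constructor $C$,
and $d_i\in\data(a_i)$ for all $i$;
\item[(d4)] $a$ is a function and $d=a$.
\end{itemize}

\subsection{Formulas and proofs}

Formulas are built over a many-sorted first-order language by
$\land,\lor,\to,\forall,\exists$, by $\rt{A}{B}$ and $\Conc(B)$, and by
applying predicates to terms. Predicates are constants, variables,
abstractions $\lambda\vec x\,A$, and fixed points $\mu\Phi$, $\nu\Phi$ of
operators $\Phi=\lambda X\,P$. Formulas and predicates together are
called \emph{expressions}. We call $A$ the \emph{premise} of $A\to B$
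and of $\rt{A}{B}$. A position is \emph{strictly positive} (s.p.) if it
lies in no premise, \emph{positive} if it lies in an even number of
premises, and \emph{negative} otherwise. In an operator $\lambda X\,P$,
the variable $X$ may occur only at s.p.\ positions. We put
$\False\eqdef\mu(\lambda X\,X)$ and write $P\subseteq Q$ for
$\forall\vec x\,(P(\vec x)\to Q(\vec x))$.

An expression is \emph{definitely non-Harrop} if it has a disjunction, a
restriction or $\Conc$ at a s.p.\ position. It is \emph{Harrop} if it
has none of these, and no free predicate variable, at a s.p.\ position.
An implication between non-Harrop formulas is \emph{functional}. The
\emph{strict} formulas are generated as follows:
\begin{itemize}
\item Harrop formulas, disjunctions, and implications with a definitely
non-Harrop premise are strict;
\item a conjunction is strict if one conjunct is strict and the other is
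Harrop, if both are definitely non-Harrop, or if one is both strict and
definitely non-Harrop;
\item quantifications and fixed points of strict formulas are strict.
\end{itemize}
In $\rt{A}{B}$ and $\Conc(B)$ the formula $B$ is always required to be
strict.

The rules of $\IFP$ are those of intuitionistic natural deduction with
equality, the closure axioms $\Phi(\mu\Phi)\subseteq\mu\Phi$ and
$\nu\Phi\subseteq\Phi(\nu\Phi)$, and induction and coinduction:
\[
 \frac{\Phi(P)\subseteq P}{\mu\Phi\subseteq P}\qquad\qquad
 \frac{P\subseteq\Phi(P)}{P\subseteq\nu\Phi}.
\]
Further axioms must be \emph{non-computational} (nc), that is, closed
$\IFP$ formulas without disjunction. We fix an arbitrary Tarskian model
of these axioms. $\CFP$ adds the rules of Table~\ref{tab-rules}, whose
programs use\footnote{For Conc-mp, \cite{BT} uses $\Amb(M,\bot)$ only
when $A$ is Harrop. It is also needed when $B$ is Harrop, because $M$ is
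then $\Nil$ and cannot be applied.}
\begin{align*}
 \mathsf{leftright}&\eqdef\lambda b.\,\caseof{b}
   \{\Left(\_)\to\Left;\ \Right(\_)\to\Right\},\\
 \mathsf{mapamb}&\eqdef\lambda f.\,\lambda c.\,\caseof{c}
   \{\Amb(a,b)\to\Amb(\sapp{f}{a},\sapp{f}{b})\},\\
 \mathbf{seq}&\eqdef\lambda a.\,\lambda b.\,\sapp{(\lambda c.\,b)}{a}
   \quad\text{(written infix)}.
\end{align*}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|llll|}
\hline
Rule & Premises & Conclusion & Program\\
\hline
Rest$^+$ & $A\to B_0\lor B_1$,\ \ $\neg A\to B_0\land B_1$
  & $\rt{A}{(B_0\lor B_1)}$ & $\mathsf{leftright}\,M$\\
Rest-bind & $\rt{A}{B}$,\ \ $B\to\rt{A}{B'}$ & $\rt{A}{B'}$
  & $\sapp{N}{M}$\\
 & & & ($M\seq N$ if $B$ is Harrop)\\
Rest-return & $B$ & $\rt{A}{B}$ & $M$\\
Rest-antimon & $\rt{A}{B}$,\ \ $A'\to A$ & $\rt{A'}{B}$ & $M$\\
Rest-mp & $\rt{A}{B}$,\ \ $A$ & $B$ & $M$\\
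Rest-efq & & $\rt{\False}{B}$ & $\bot$\\
Rest-stab & $\rt{A}{B}$ & $\rt{\neg\neg A}{B}$ & $M$\\
Conc-lem & $\rt{A}{B}$,\ \ $\rt{\neg A}{B}$ & $\Conc(B)$ & $\Amb(M,N)$\\
Conc-return & $B$ & $\Conc(B)$ & $\Amb(M,\bot)$\\
Conc-mp & $A\to B$,\ \ $\Conc(A)$ & $\Conc(B)$
  & $\mathsf{mapamb}\,M\,N$\\
 & & & ($\Amb(M,\bot)$ if $A$ or $B$ is Harrop)\\
\hline
\end{tabular}
\caption{The rules added by $\CFP$. $M$ and $N$ are the programs of the
premises. In Rest$^+$, the formulas $A,B_0,B_1$ are Harrop. The program
of a Harrop conclusion is always $\Nil$.}
\label{tab-rules}
\end{table}

\subsection{Realizability in the Scott domain}\label{sub-real}

The type $\tau(E)$ of a Harrop expression is $\one$. Otherwise
$\lor$, $\land$, functional implication, $\Conc$, a predicate variable
$X$ and fixed points are translated to $+$, $\times$, $\Rightarrow$,
$\Am$, a type variable $\alpha_X$ and $\mathbf{fix}$. Quantifiers, Harrop
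conjuncts, Harrop premises and the premises of restrictions are ignored.

Table~\ref{tab-real} defines the set $\rea(A)$ of realizers of $A$,
relative to a valuation of the free variables. A predicate is
interpreted as a relation with one extra argument for the realizer. The
table uses the following notation, relative to an implication $A\to B$:
\[
 g*b\eqdef\begin{cases}
 \{\Nil\} & \text{if $B$ is Harrop},\\
 \{g\} & \text{if $A$ is Harrop and $B$ is not},\\
 g\cdot b & \text{otherwise}.
 \end{cases}
\]
For now, $g\cdot b$ is the singleton $\{g\,b\}$. A Harrop formula has at
most the realizer $\Nil$.

\begin{table}[t]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
\begin{itemize}
\item An atomic formula with a predicate constant, or an equation, is
realized by $\Nil$ if it is true, and has no realizer otherwise.
\item $\rea(A\lor B)=\Left(\rea(A))\cup\Right(\rea(B))$.
\item $\rea(A\land B)=\Pair(\rea(A),\rea(B))$ if neither conjunct is
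Harrop. If $B$ is Harrop it is $\{a\in\rea(A)\mid\rea(B)\neq\emptyset\}$,
and symmetrically if $A$ is Harrop.
\item $g\in\rea(A\to B)$ iff $g*b\subseteq\rea(B)$ for all
$b\in\rea(A)$, where $g$ must be $\Nil$ if $B$ is Harrop and must be a
function if the implication is functional [and $g:\tau(A\to B)$].
\item $\rea(\forall x\,A)=\bigcap_x\rea(A)$ and
$\rea(\exists x\,A)=\bigcup_x\rea(A)$.
\item $b\in\rea(\rt{A}{B})$ iff either $b=\bot$ and $\rea(A)=\emptyset$,
or $b\ne\bot$ and $b\in\rea(B)$ [and $b:\tau(B)$].
\item $c\in\rea(\Conc(B))$ iff $c=\Amb(a,b)$ with
$a,b\in\rea(B)\cup\{\bot\}$, not both $\bot$ [and $a,b:\tau(B)$].
\item $\rea(\mu(\lambda X\,P))$ and $\rea(\nu(\lambda X\,P))$ are the
least and greatest fixed points of $\rea(P)$ as a function of the value
of $X$ [with $\alpha_X$ read as $\tfix{\alpha_X}{\tau(P)}$]. If the
fixed point is Harrop, $X$ is treated as a predicate constant.
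\end{itemize}
\end{minipage}}
\caption{Realizability. The typing conditions are in square brackets.}
\label{tab-real}
\end{table}

An expression is \emph{quasi-closed} if it has no free predicate
variables. We call it \emph{rigid} if, in addition, it contains neither
$\Conc$ nor restriction. A quasi-closed formula is \emph{admissible} if
\begin{itemize}
\item $\Conc$ and restriction occur only at s.p.\ positions,
\item in all subformulas $\Conc(B)$ and $\rt{H}{B}$, the formula $H$ is
Harrop and $B$ is not, and
\item every functional implication lies within a rigid subexpression.
\end{itemize}
We use the following results from Sections~3--5 of~\cite{BT}.
\begin{itemize}
\item[(F1)] From a proof of a quasi-closed formula $A$ one extracts a
closed program $M$ with $\vdash M:\tau(A)$ and $\val{M}\in\rea(A)$.
There is a corresponding statement for proofs from assumptions. The type
$\tau(E)$ is always regular, and the realizers of a quasi-closed formula
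$A$ have type $\tau(A)$.
\item[(F2)] If $M$ has a regular type, the limits of its fair
computations in the sense of~\cite{BT} are exactly the elements of
$\data(\val{M})$. If $a$ has a closed regular type without $\Am$, then
$\data(a)=\{a\}$.
\item[(F3)] Being Harrop and being strict are preserved by substitution
of predicates. Hence so are derivations.
\item[(F4)] Every proof can be transformed into one in which each use of
induction or coinduction carries, as an extra premise, a proof of
$X\subseteq Y\to\Phi(X)\subseteq\Phi(Y)$ with fresh $X,Y$. Programs are
extracted from the transformed proof.
\item[(F5)] If $A$ is admissible, every function type in $\tau(A)$ lies
within a closed subtype without $\Am$.
\item[(F6)] $\CFP$ proves $(B\to B')\to\rt{A}{B}\to\rt{A}{B'}$ and
\[\rt{A_0}{B_0}\to\rt{A_1}{B_1}\to\neg\neg(A_0\lor A_1)\to
\Conc(B_0\lor B_1).\]
\end{itemize}

\section{Operational semantics of shared choice}\label{sec-ops}

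We add programs of the form $\pick\,M$. Such a program evaluates $M$ to
$\Amb(a,b)$ and then returns a terminating one of $a$ and $b$, like
McCarthy's operator~\cite{McCarthy}. Arguments are stored in a heap, as
in the usual semantics of lazy evaluation~\cite{Launchbury}, so each is
evaluated at most once.

\subsection{Heaps and computations}

A \emph{heap} $H$ is a countable set of \emph{cells} $p,q,r,\ldots$,
taken from an uncountable supply, each with a content. An environment
$\eta$ maps finitely many program variables to cells of $H$. The content
$H(p)$ is one of the following:
\begin{itemize}
\item a \emph{task} $\langle M,\eta\rangle$, where $\eta$ covers the
free variables of $M$;
\item a \emph{call} $q\,r$, $\sapp{q}{r}$, $\mathrm{case}(q,Cl,\eta)$ or
$\mathrm{pick}(q)$;
\item a \emph{link} $\link(q)$;
\item a \emph{head} $C(\vec q)$ or $[\lambda a.\,M,\eta]$.
\end{itemize}
A \emph{step} rewrites one cell by a rule of Table~\ref{tab-steps}.

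\begin{table}[t]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
\[
\begin{array}{rcll}
\langle a,\eta\rangle &\leadsto& \link(\eta(a))\\
\langle\lambda a.\,M,\eta\rangle &\leadsto& [\lambda a.\,M,\eta]\\
\langle C(M_1,\ldots,M_k),\eta\rangle &\leadsto&
   C(\new{M_1,\eta},\ldots,\new{M_k,\eta})\\
\langle M\,N,\eta\rangle &\leadsto& \new{M,\eta}\ \new{N,\eta}\\
\langle \sapp{M}{N},\eta\rangle &\leadsto&
   \sapp{\new{M,\eta}}{\new{N,\eta}}\\
\langle\rec\,M,\eta\rangle &\leadsto& \link(\new{M\,(\rec\,M),\eta})\\
\langle\caseof{M}\{Cl\},\eta\rangle &\leadsto&
   \mathrm{case}(\new{M,\eta},Cl,\eta)\\
\langle\pick\,M,\eta\rangle &\leadsto& \mathrm{pick}(\new{M,\eta})
\end{array}
\]
\[
\begin{array}{rcll}
q\,r &\leadsto& \link(\new{M,\eta[a\mapsto r]})
  & \text{if } H(q)=[\lambda a.\,M,\eta]\\
\sapp{q}{r} &\leadsto& \link(\new{M,\eta[a\mapsto r]})
  & \text{if } H(q)=[\lambda a.\,M,\eta],\ H(r)\text{ is a head}\\
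\mathrm{case}(q,Cl,\eta) &\leadsto&
  \link(\new{N,\eta[\vec a\mapsto\vec r]})
  & \text{if } H(q)=C(\vec r),\ (C(\vec a)\to N)\in Cl\\
\mathrm{pick}(q) &\leadsto& \link(r_i)
  & \text{if } H(q)=\Amb(r_1,r_2),\ H(r_i)\text{ is a head}\\
\link(q) &\leadsto& H(q) & \text{if } H(q)\text{ is a head}
\end{array}
\]
\end{minipage}}
\caption{Steps. $\new{M,\eta}$ stands for a fresh cell with content
$\langle M,\eta\rangle$. There is no rule for
$\langle\bot,\eta\rangle$.}
\label{tab-steps}
\end{table}

Heads are never rewritten, and every cell is rewritten at most three
times. Therefore every sequence of steps has a limit heap, in which each
cell has its eventual content. A \emph{computation} is a sequence of
steps of countable ordinal length, with this limit taken at limit
stages. It thus has a last heap. It is \emph{complete} if no step is
possible in the last heap. Lengths beyond $\omega$ serve only to give a
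value to the cells that a lazy evaluator never visits.

Let $M$ be a closed program. Consider a computation of length at most
$\omega$ that starts with one cell, the \emph{root}, holding
$\langle M,\emptyset\rangle$, and let $H$ be its last heap. In $H$, the
\emph{output cells} are the root and, recursively, the arguments of
constructor heads in output cells. A call or link \emph{waits for} the
cell named $q$ in Table~\ref{tab-steps}. In addition $\sapp{q}{r}$ waits
for $r$, and $\mathrm{pick}(q)$ waits for $r_1$ and $r_2$ if
$H(q)=\Amb(r_1,r_2)$. The \emph{needed} cells are the output cells and,
recursively, the cells that needed cells wait for. The computation is
\emph{fair} if no step is possible at a needed cell of $H$.

This includes call-by-need evaluation in which no thread of a
$\pick$ is starved. It also allows any amount of speculative evaluation.

\begin{lem}\label{lem-complete}
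Every computation extends to a complete one. No extension of a fair
computation changes any of its needed cells.
\end{lem}
\begin{proof}
Continue for at most $\omega$ steps, visiting every old and new cell
infinitely often and rewriting it whenever possible. Whether a step is
possible at $p$ depends on finitely many cells, whose contents are
constant from some finite stage on. A step possible in the limit would
therefore have been possible at all late visits to $p$, and $p$ would
have been rewritten again. So the extension is complete.

For the second claim, consider the first step of an extension at a
needed cell $p$. Its possibility depends only on $p$ and the cells that
$p$ waits for. These are needed and so far unchanged. The step was
therefore possible in $H$, contrary to fairness.
\end{proof}

\subsection{Values and outcomes}

The set $V$ of \emph{values} consists of the finite and infinite trees
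generated by
\[
 v ::= \bot \mid C(v_1,\ldots,v_k) \mid [\lambda a.\,M,\theta],
\]
where $\theta$ maps a finite set of variables, including the free
variables of $\lambda a.\,M$, to values. Values of the last form are
\emph{functions}. In the last heap of a complete computation, each cell
$p$ has a value $|p|$. It is $\bot$ if $p$ does not hold a head, and
otherwise it is the head with every cell replaced, corecursively, by its
value.

A \emph{limit} of a fair computation is the value of its root in a
complete extension. By Lemma~\ref{lem-complete}, all constructors of a
limit outside its functions are produced by the fair computation itself,
each after finitely many steps. In particular, a limit that contains no
functions does not depend on the extension.

We define the set $\Out(M,\theta)$ of \emph{outcomes} of $M$ as follows.
A value $v$ belongs to it if, in some complete computation starting from
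any heap, some cell $p$ holds a task $\langle M,\eta\rangle$ at some
stage, and in the last heap $|p|=v$ and $|\eta(a)|=\theta(a)$ for all
$a$ in the common domain of $\eta$ and $\theta$, these domains being
equal. So outcomes cover every context in which $M$ might run. Limits of
fair computations of a closed program $M$ belong to
$\Out(M,\emptyset)$. Application of values is the multi-valued operation
\[
 [\lambda a.\,M,\theta]\cdot b\eqdef\Out(M,\theta[a\mapsto b]),
 \qquad g\cdot b\eqdef\{\bot\}\quad\text{if $g$ is not a function}.
\]

\begin{lem}\label{lem-laws}
$\Out(M,\theta)$ is never empty. Moreover, with all outcomes taken in
the environment $\theta$:
\begin{enumerate}
\item The only outcomes of $a$, $\bot$ and $\lambda a.\,M$ are
$\theta(a)$, $\bot$ and $[\lambda a.\,M,\theta]$, respectively.
\item An outcome of $C(\vec M)$ is $C(\vec v)$ for outcomes $v_i$ of
$M_i$.
\item An outcome of $M\,N$ lies in $g\cdot b$ for some outcomes $g$ of
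$M$ and $b$ of $N$. The same holds for $\sapp{M}{N}$, except that the
outcome is $\bot$ if $b=\bot$.
\item An outcome of $\rec\,M$ is an outcome of $M\,(\rec\,M)$.
\item For every outcome $v$ of $\caseof{M}\{Cl\}$ there is an outcome
$c$ of $M$ with this property: if $c=C(\vec b)$ and
$(C(\vec a)\to N)\in Cl$, then $v\in\Out(N,\theta[\vec a\mapsto\vec b])$,
and if no clause matches, then $v=\bot$.
\item For every outcome $v$ of $\pick\,M$ there is an outcome $c$ of $M$
with this property: if $c=\Amb(b_1,b_2)\neq\Amb(\bot,\bot)$, then
$v\in\{b_1,b_2\}\setminus\{\bot\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent the values in $\theta$ by a heap with one cell for each node,
holding a head or the task $\langle\bot,\emptyset\rangle$. Add a task
for $M$ and apply Lemma~\ref{lem-complete}. This gives an outcome.

For the other claims, fix a complete computation and a cell $p$ that
witness the given outcome. If a cell ever holds $\link(q)$, its value is
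$|q|$. Indeed, if $q$ receives a head, completeness forces the head to be
copied, and otherwise both values are $\bot$. Also by completeness, every
task other than $\langle\bot,\eta\rangle$ is rewritten. This gives
(1), (2) and (4).

In (3), $p$ comes to hold $q\,r$, and $g\eqdef|q|$ and $b\eqdef|r|$ are
outcomes of $M$ and $N$, witnessed by the same computation. If $g$ is
not a function, $p$ is never rewritten again and $|p|=\bot$. Otherwise
$q$ receives a head $[\lambda a.\,K,\eta']$. By completeness, $p$ becomes
a link to a cell that starts with $\langle K,\eta'[a\mapsto r]\rangle$.
Hence $|p|\in g\cdot b$. For strict application this step occurs only
if also $b\ne\bot$. The proof of (5) is the same.

In (6), $p$ comes to hold $\mathrm{pick}(q)$; let $c\eqdef|q|$. If $c$
is as stated, then $q$ receives a head $\Amb(r_1,r_2)$ and one of the
$r_i$ receives a head. By completeness, $p$ becomes a link to such an
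$r_i$.
\end{proof}

The rest of the paper uses the steps only through
Lemmas~\ref{lem-complete} and~\ref{lem-laws}. Part (3) expresses
sharing: a function is applied to one outcome of its argument.

\section{Extraction of programs from proofs of arbitrary formulas}
\label{sec-pe}

Let $\CFPe$ be $\CFP$ together with the rule
\[
 \frac{\Conc(B)}{B}\ \ \text{Conc-elim},
\]
whose extracted program is $\pick\,M$. We prove that $\CFPe$ is sound
for realizability in $V$, and then derive the Program Extraction Theorem
by a purely logical argument.

\subsection{Soundness}

Define $\|E\|$ by the clauses of Table~\ref{tab-real}, with $V$ in place
of $D$, with the multi-valued application $g\cdot b$ of
Section~\ref{sec-ops}, and without the typing conditions. The clauses
are monotone in variables at s.p.\ positions, so the fixed points exist.
We allow a valuation to interpret fresh predicate constants as well.
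Write
\[
 M\Vdash_\theta A\quad\text{for}\quad\Out(M,\theta)\subseteq\|A\|.
\]
Since outcomes exist, $M\Vdash_\theta A$ implies $\|A\|\neq\emptyset$.
We say that a predicate symbol $X'$ \emph{matches} $P$ if $P$ is Harrop
and $X'$ is a fresh constant, or $P$ is not Harrop and $X'$ is a fresh
variable.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item If $X'$ matches $P$ and has the value $\|P\|$, then
$\|E[P/X]\|=\|E[X'/X]\|$. Hence $\|\Phi(\mu\Phi)\|=\|\mu\Phi\|$ and
$\|\Phi(\nu\Phi)\|=\|\nu\Phi\|$.
\item $\Nil$ realizes an nc formula iff the formula is true.
\item If $B$ is strict, then $\bot\notin\|B\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Induction on $E$. Corresponding subexpressions of $E[P/X]$ and
$E[X'/X]$ are both Harrop or both non-Harrop, so the same clauses apply.

(2) All bound predicate variables of an nc formula are treated as
constants. The clauses then reduce to those of Tarskian semantics.

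(3) Induction on strictness, for all valuations. The realizers of Harrop
formulas, disjunctions, conjunctions of two non-Harrop formulas and
functional implications are not $\bot$. In every other case, a realizer
of $B$ realizes a smaller strict formula under some valuation.
\end{proof}

The following notation avoids case distinctions on Harropness. Relative
to an implication $A\to B$, the programs $\lambda^*a.\,M$ and $M*N$ are
both $\Nil$ if $B$ is Harrop. They are both $M$ if $A$ is Harrop and $B$
is not. Otherwise they are $\lambda a.\,M$ and $M\,N$. A variable
attached to a Harrop formula stands for the program $\Nil$, and for such
a variable $\theta[a\mapsto b]$ means $\theta$.

\begin{lem}\label{lem-star}
\begin{enumerate}
\item If $M\Vdash_\theta A\to B$ and $N\Vdash_\theta A$, then
$M*N\Vdash_\theta B$.
\item Suppose that $M$ is $\Nil$ if $B$ is Harrop. If $g$ is an outcome
of $\lambda^*a.\,M$ in $\theta$, then
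$g*b\subseteq\Out(M,\theta[a\mapsto b])$. Hence, if
$M\Vdash_{\theta[a\mapsto b]}B$ for all $b\in\|A\|$, then
$\lambda^*a.\,M\Vdash_\theta A\to B$.
\end{enumerate}
\end{lem}
\begin{proof}
For a functional implication, use Lemma~\ref{lem-laws}~(3) and~(1). The
other cases follow from the definitions, because in (1) the sets
$\|A\to B\|$ and $\|A\|$ are nonempty.
\end{proof}

\begin{thm}[Soundness]\label{thm-sound}
Let $M$ be extracted from a $\CFPe$ proof of $A$ from assumptions
$\Gamma$. Take a valuation under which the Harrop assumptions are
realizable, and let $\theta$ assign a realizer of each non-Harrop
assumption to its variable. Then $M\Vdash_\theta A$.
\end{thm}
\begin{proof}
The transformation (F4) concerns only operators, so it applies to
$\CFPe$. We use induction on the height of the transformed proof, for
all valuations and all $\theta$. We recall the extraction clauses
of~\cite{IFP} as we go. The programs of the premises are called $M,N,K$.
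If the conclusion is Harrop, its program is $\Nil$ and we only have to
show that it is realizable. For this, one applies the arguments below to
arbitrary outcomes of $M,N,K$.

\medskip\noindent\emph{Logical rules.}
Assumptions are covered by Lemma~\ref{lem-laws}~(1), axioms by
Lemma~\ref{lem-basic}~(2), and the rules for implication by
Lemma~\ref{lem-star}. Reflexivity is an nc formula. The replacement rule
for equality, the rules for $\forall$ and the introduction of $\exists$
leave the program unchanged. They are sound since outcomes do not depend
on the valuation.

The introductions of $\land$ and $\lor$ form $\Pair(M,N)$, $\Left(M)$ or
$\Right(M)$, and the eliminations of $\land$ are projections. Pairing and
projection are omitted if a conjunct is Harrop. These rules are sound by
Lemma~\ref{lem-laws}~(2) and~(5). The elimination of $\lor$ from
$A\lor B$, $A\to C$ and $B\to C$ gives
\[
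 \caseof{M}\{\Left(a)\to N*a;\ \Right(b)\to K*b\},
\]
which is sound by Lemmas~\ref{lem-laws}~(5) and~\ref{lem-star}~(1).

The elimination of $\exists$ from $\exists x\,A$ and
$\forall x\,(A\to C)$ gives $N*M$. An outcome of this program lies in
$g*b$ for one outcome $g$ of $N$ and one outcome $b$ of $M$. There is a
value of $x$ for which $b$ realizes $A$, and $g$ realizes $A\to C$ for
that value. Hence $g*b\subseteq\|C\|$.

The closure axioms are realized by $\lambda^*a.\,a$, by
Lemma~\ref{lem-basic}~(1).

\medskip\noindent\emph{Induction.}
Let $M$ be the program of $\Phi(P)\subseteq P$. Choose $X'$ matching
$\mu\Phi$ and $Y'$ matching $P$, and substitute them for $X,Y$ in the
monotonicity premise. By (F3) this gives a proof of the same height of
\begin{equation}\label{eq-mon}
 X'\subseteq Y'\to\Phi(X')\subseteq\Phi(Y').
\end{equation}
By the induction hypothesis, its program $m$ realizes (\ref{eq-mon}) for
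all values of $X'$ and $Y'$. The program of the conclusion is
$\rec(\lambda f.\,L)$, or $\Nil$ if $P$ is Harrop, where
\[
 L\eqdef\lambda^*a.\,L_0,\qquad L_0\eqdef M*((m*f)*a).
\]
Let $I$ be its set of outcomes. By Lemma~\ref{lem-laws},
\begin{equation}\label{eq-unfold}
 \text{every $g\in I$ is an outcome of $L$ in $\theta[f\mapsto g']$
 for some $g'\in I$.}
\end{equation}
In particular, $I$ consists of functions if $\mu\Phi\subseteq P$ is a
functional implication. Give $Y'$ the value $\|P\|$ and $X'$ the value
\[
 U\eqdef\{(\vec x,b)\mid g*b\subseteq\|P(\vec x)\|\text{ for all }g\in I\},
\]
where $b$ ranges over $\{\Nil\}$ if $X'$ is a constant. Then every
element of $I$ realizes $X'\subseteq Y'$.

Let $b\in\|\Phi(X')(\vec x)\|$ and $g\in I$, and take $g'$ as in
(\ref{eq-unfold}). Three uses of Lemma~\ref{lem-star}~(1), together with
$\|\Phi(Y')\|=\|\Phi(P)\|$, give
$L_0\Vdash_{\theta[f\mapsto g'][a\mapsto b]}P(\vec x)$. By
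Lemma~\ref{lem-star}~(2), $g*b\subseteq\|P(\vec x)\|$. We have shown
$\|\Phi(X')\|\subseteq U$. Therefore $\|\mu\Phi\|\subseteq U$, which says
that every element of $I$ realizes $\mu\Phi\subseteq P$.

\medskip\noindent\emph{Coinduction.}
Let $M$ be the program of $P\subseteq\Phi(P)$. Now $X'$ matches $P$,
$Y'$ matches $\nu\Phi$, and $L_0\eqdef(m*f)*(M*a)$. The program of the
conclusion is formed from $L_0$ as before, or is $\Nil$ if $\nu\Phi$ is
Harrop. Its set $I$ of outcomes again satisfies (\ref{eq-unfold}). Give
$X'$ the value $\|P\|$ and $Y'$ the value
\[
 W\eqdef\{(\vec x,v)\mid v\in g*b\text{ for some }g\in I,\
   b\in\|P(\vec x)\|\}.
\]
Every element of $I$ realizes $X'\subseteq Y'$. For $b\in\|P(\vec x)\|$
and $g\in I$, the same argument gives
$g*b\subseteq\|\Phi(Y')(\vec x)\|$. Thus $W\subseteq\|\Phi(Y')\|$, and so
$W\subseteq\|\nu\Phi\|$. Hence every element of $I$ realizes
$P\subseteq\nu\Phi$.

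\medskip\noindent\emph{Restriction.}
For Rest$^+$, an outcome of $\mathsf{leftright}\,M$ is $\Left$, $\Right$
or $\bot$, according to the head of an outcome $b$ of $M$. If $A$ is
realizable, then $b$ realizes $B_0\lor B_1$, and the outcome is $b$
itself. If $A$ is not realizable, then $B_0$ and $B_1$ both are, and all
three outcomes realize the conclusion.

For Rest-bind, an outcome $v$ comes from outcomes $b$ of $M$ and $g$ of
$N$. If $b=\bot$, then $v=\bot$ and $A$ is not realizable. Otherwise
$b\in\|B\|$ and $v\in g*b\subseteq\|\rt{A}{B'}\|$.

Rest-return follows from Lemma~\ref{lem-basic}~(3). In Rest-antimon, the
realizability of $A'$ implies that of $A$, because $g*b$ is never empty.
Rest-mp and Rest-efq are immediate. For Rest-stab, note that
$\|\neg A\|\ne\emptyset$ iff $\|A\|=\emptyset$.

\medskip\noindent\emph{Concurrency.}
An outcome for Conc-lem is $\Amb(a,b)$ with $a\in\|\rt{A}{B}\|$ and
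$b\in\|\rt{\neg A}{B}\|$. One of $A$ and $\neg A$ is realizable, so $a$
and $b$ are not both $\bot$, and each of them is $\bot$ or realizes $B$.
Conc-return follows from Lemma~\ref{lem-basic}~(3).

For Conc-mp with $A,B$ non-Harrop, an outcome is $\Amb(v_1,v_2)$, coming
from some $g\in\|A\to B\|$ and $\Amb(b_1,b_2)\in\|\Conc(A)\|$. If
$b_i=\bot$, then $v_i=\bot$. Otherwise $v_i\in g\cdot b_i\subseteq\|B\|$,
and $v_i\ne\bot$ by strictness. If $A$ or $B$ is Harrop, then
$M\Vdash_\theta B$ because $A$ is realizable, and we argue as for
Conc-return.

Finally, Conc-elim is sound by Lemma~\ref{lem-laws}~(6).
\end{proof}

\subsection{Erasing concurrency}

We define expressions $E^\circ$ and $E^\bullet$, for use at positive and
negative positions respectively:
\begin{align*}
 \Conc(B)^\circ&\eqdef B^\circ, &
 \Conc(B)^\bullet&\eqdef B^\bullet,\\
 (A\to B)^\circ&\eqdef A^\bullet\to B^\circ, &
 (A\to B)^\bullet&\eqdef A^\circ\to B^\bullet,\\
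 (\rt{A}{B})^\circ&\eqdef A^\bullet\to B^\circ, &
 (\rt{A}{B})^\bullet&\eqdef\rt{A^\circ}{\overline{B^\bullet}}.
\end{align*}
Here $\overline C$ is $C$ if $C$ is strict, and $C\lor\False$ otherwise.
Both maps fix predicate constants and variables and commute with all
other constructions. The results are well-formed and contain no $\Conc$.
If no restriction occurs negatively in $A$, then $A^\circ=A^-$.

\begin{lem}\label{lem-erase}
$\CFPe$ proves $E\subseteq E^\circ$ and $E^\bullet\subseteq E$ for every
expression $E$.
\end{lem}
\begin{proof}
We use simultaneous induction on $E$. For $\Conc(B)$, use Conc-elim and
$B\to B^\circ$ in the first claim, and $B^\bullet\to B$ and Conc-return
in the second.

For $\rt{A}{B}$, the first claim follows from $A^\bullet\to A$, Rest-mp
and $B\to B^\circ$. For the second, Rest-antimon and $A\to A^\circ$ lead
from $\rt{A^\circ}{\overline{B^\bullet}}$ to
$\rt{A}{\overline{B^\bullet}}$. Then (F6) and
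$\overline{B^\bullet}\to B$ give $\rt{A}{B}$.

For fixed points, the induction hypothesis gives
$\Phi(X)\subseteq\Phi^\circ(X)$, and by (F3) any predicate may be
substituted for $X$. Thus
\[
 \Phi(\mu\Phi^\circ)\subseteq\Phi^\circ(\mu\Phi^\circ)
   \subseteq\mu\Phi^\circ,\qquad
 \nu\Phi\subseteq\Phi(\nu\Phi)\subseteq\Phi^\circ(\nu\Phi).
\]
Induction and coinduction yield $\mu\Phi\subseteq\mu\Phi^\circ$ and
$\nu\Phi\subseteq\nu\Phi^\circ$. The same argument applies to
$\Phi^\bullet(X)\subseteq\Phi(X)$. The remaining cases are intuitionistic
logic.
\end{proof}

Let $\mathsf{run}_A$ be the program extracted from this proof of
$A\to A^\circ$. It depends only on $A$. It inserts $\pick$ where a
concurrent value leaves the program, and $\Amb(\cdot,\bot)$ where an
ordinary value enters it.

\begin{thm}[Program Extraction for all formulas]\label{thm-pe}
Let $A$ be any $\CFP$ formula, and let $M$ be extracted from a proof of
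$A$ in $\CFP$ or in $\CFPe$. Then every limit of every fair computation
of $\mathsf{run}_A*M$ belongs to $\|A^\circ\|$, in every model of the
axioms. If no restriction occurs negatively in $A$, then every such limit
belongs to $\|A^-\|$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm-sound}, $M\Vdash_\emptyset A$ and
$\mathsf{run}_A\Vdash_\emptyset A\to A^\circ$. By Lemma~\ref{lem-star},
$\mathsf{run}_A*M\Vdash_\emptyset A^\circ$. Limits are outcomes.
\end{proof}

For a $\CFP$ proof, $M$ contains no $\pick$, so all choices are made by
the interface. If a limit contains functions, the theorem also covers
their later use. They may be called any number of times, on any realizers
of their premises, including nondeterministic functions.

\section{Extraction of deterministic programs}\label{sec-det}

In this section we return to programs without $\pick$ and to
realizability in $D$, with its typing conditions. The aim is to keep the
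conclusion of~\cite{BT} while allowing concurrency under function types.

\subsection{Tame formulas}

An element of $D$ is \emph{total} if it is a finite or infinite tree of
data constructors, without $\bot$, $\Amb$ or functions. A rigid formula
is \emph{total} if all its realizers are total, for all values of its
object variables. A quasi-closed formula is \emph{tame} if
\begin{itemize}
\item[(T1)] $\Conc$ and restriction occur only at s.p.\ positions, and in
all subformulas $\Conc(B)$ and $\rt{H}{B}$, the formula $H$ is Harrop
and $B$ is definitely non-Harrop;
\item[(T2)] every functional implication lies within a rigid
subexpression or has a total premise.
\end{itemize}
For a type $\rho$, let $\rho^-$ be the result of deleting every $\Am$.

\begin{lem}\label{lem-tame}
\begin{enumerate}
\item A rigid formula is total if it is built from Harrop expressions and
predicate variables by $\land$, $\lor$, quantifiers and fixed points.
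\item Admissible formulas are tame.
\item If $E$ is a subexpression of a tame formula, then $E^-$ is Harrop
iff $E$ is, and $\tau(E^-)=\tau(E)^-$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $b$ realize such a formula. Unfold fixed points, instantiate
quantifiers and drop Harrop conjuncts. Since the type of the formula is
contractive, this process stops. It shows that $b$ realizes a Harrop
formula, a disjunction, or a conjunction of two non-Harrop formulas of
the same class. So $b$ begins with a data constructor whose arguments
again realize formulas of the class.

(2) We must show that $B$ is definitely non-Harrop if $\Conc(B)$ or
$\rt{H}{B}$ occurs in an admissible formula. We know that $B$ is strict
and non-Harrop. Descend from $B$ along the definition of strictness,
through quantifiers, fixed points and conjunctions with a Harrop formula.
All expressions on this path are non-Harrop and at s.p.\ positions. The
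path ends in a definitely non-Harrop formula or in a functional
implication. In the first case we are done. In the second, the
implication lies within a rigid expression. That expression cannot
contain the $\Conc$ or restriction from which we started, so it lies on
the path. Being quasi-closed and non-Harrop, it is definitely non-Harrop.

(3) By (T1) and induction, every subformula $\Conc(B)$ or $\rt{H}{B}$ has
a disjunction at a s.p.\ position. Erasure preserves such disjunctions
and s.p.\ occurrences of predicate variables, and creates no new ones.
This proves the first claim. The second follows by induction on $E$,
using that the premises of restrictions are Harrop.
\end{proof}

Natural numbers, signed digit streams and streams of rationals are thus
described by total formulas. For example, the predicate
\[
 \mu(\lambda X\,\lambda x\,\Conc(x=0\lor\forall y\,(\NN(y)\to X(f(x,y))))),
\]
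where $\NN$ is the inductive predicate of natural numbers, is given
in~\cite{BT} as an example that is not admissible. It is tame. A premise
$\forall n\,(\NN(n)\to\NN(g(n)))$ is not total in our sense, but it can be
exchanged for the $\IFP$-equivalent total formula that presents $g$ as a
stream.

\subsection{Faithfulness}

Let $\rho$ range over closed regular types with $\Am$ only at s.p.\
positions. We extend $\data$ so that it also resolves the choices made
by functions. Let $d\in\data_\rho(a)$ be the largest relation that
implies $a:\rho$ and one of the following:
\begin{itemize}
\item (d1), (d2) or (d3), where each recursive reference to $\data$ is
indexed by the type of the component concerned;
\item (d4), provided that $\rho$ is a function type without $\Am$;
\item (d5): $\rho$ is a type $\sigma\Rightarrow\sigma'$ containing $\Am$,
both $a$ and $d$ are functions, $d:\rho^-$, and
$d\,b\in\data_{\sigma'}(a\,b)$ for all total $b:\sigma$.
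\end{itemize}

\begin{lem}\label{lem-data}
Let $a:\rho$.
\begin{enumerate}
\item If $d\in\data_\rho(a)$, then $d:\rho^-$.
\item If every function type in $\rho$ lies within a closed subtype
without $\Am$, then $\data_\rho(a)=\data(a)$. In particular,
$\data_\rho(a)=\{a\}$ if $\rho$ contains no $\Am$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\rho^-$ is closed under suprema, it suffices to show
$d_0:\rho^-$ for compact $d_0\sqsubseteq d$. We use induction on the rank
of $d_0$, for all $\rho,a,d$. In case (d2) we have $\rho=\Am(\sigma)$ and
pass to $\sigma$. This does not change $\rho^-$, and by regularity (d2)
cannot apply again. Case (d1) is trivial. In case (d3), either $d_0=\bot$
or the induction hypothesis applies to its arguments. In cases (d4) and
(d5), $d:\rho^-$ holds, and $\rho^-$ is closed downwards.

(2) The condition on $\rho$ is preserved by unfolding and by passing to
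the components of $+$, $\times$ and $\Am$. So (d5) never applies, and
each of the two relations satisfies the clauses of the other. Both
inclusions follow by coinduction. The last claim follows from (F2).
\end{proof}

\begin{thm}[Faithfulness for tame formulas]\label{thm-faithful}
If $A$ is tame and $a\in\rea(A)$, then
$\data_{\tau(A)}(a)\subseteq\rea(A^-)$.
\end{thm}
\begin{proof}
For relations $U,W$, write $U\le_\rho W$ if $(\vec x,a)\in U$ and
$d\in\data_\rho(a)$ imply $(\vec x,d)\in W$. Let $E$ be a subexpression
of $A$ at a s.p.\ position that is not properly inside a rigid
expression. Assign to each free predicate variable $X$ of $E$ a type
$\rho_X$ and relations $U_X\le_{\rho_X}W_X$. Let $\rho_E$ be $\tau(E)$
with each $\alpha_X$ replaced by $\rho_X$. We prove by induction on $E$
that
\[
 \rea(E)\le_{\rho_E}\rea(E^-),
\]
where $X$ and $\alpha_X$ are read as $U_X$ and $\rho_X$ on the left, and
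as $W_X$ and $\rho_X^-$ on the right. The case $E=A$ is the theorem. By
Lemmas~\ref{lem-tame}~(3) and~\ref{lem-data}~(1), all typing conditions
on the right are satisfied, and we do not mention them again.

If $E$ is rigid, then $E^-=E$ and Lemma~\ref{lem-data}~(2) applies. This
includes the case that $E$ is Harrop. For a variable, the claim is the
assumption. For disjunctions, conjunctions and quantifiers,
Lemma~\ref{lem-tame}~(3) shows that the same clause of
Table~\ref{tab-real} applies on both sides. The claim then follows from
the induction hypothesis, using (d3) if the clause involves a
constructor. In the next three cases, let $a\in\rea(E)$ and
$d\in\data_{\rho_E}(a)$.

\emph{Case $H\to B$ or $\rt{H}{B}$, with $H$ Harrop.} Here
$\rho_E=\rho_B$ and $E^-=H\to B^-$. If $H$ is realizable, then
$a\in\rea(B)$, so $d\in\rea(B^-)$.

\emph{Case $\Conc(B)$.} Since $a=\Amb(a_1,a_2)\ne\Amb(\bot,\bot)$, clause
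(d2) applies. Thus $d\in\data_{\rho_B}(a_i)$ for some $a_i\ne\bot$. This
$a_i$ realizes $B$, so $d\in\rea(B^-)$.

\emph{Case $P\to B$, functional.} By (T2), $P$ is total. Both $a$ and $d$
are functions. Let $b\in\rea(P)$, so that $b$ is total and has type
$\tau(P)$. Then $d\,b\in\data_{\rho_B}(a\,b)$, either by (d5), or by (d4)
and Lemma~\ref{lem-data}~(2). Since $a\,b\in\rea(B)$, we obtain
$d\,b\in\rea(B^-)$.

\emph{Case $\mu(\lambda X\,Q)$.} Put $\rho_X\eqdef\rho_E$, so that
$\rho_Q$ is the unfolding of $\rho_E$. Put $W_X\eqdef\rea(E^-)$, and let
$U_X$ be the largest relation with $U_X\le_{\rho_X}W_X$. The induction
hypothesis gives $\rea(Q)\le_{\rho_X}\rea(Q^-)=W_X$. Hence
$\rea(Q)\subseteq U_X$, and therefore $\rea(E)\subseteq U_X$.

\emph{Case $\nu(\lambda X\,Q)$.} Put $\rho_X\eqdef\rho_E$ and
$U_X\eqdef\rea(E)$, and let $W_X$ be the least relation with
$U_X\le_{\rho_X}W_X$. The induction hypothesis gives
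$U_X=\rea(Q)\le_{\rho_X}\rea(Q^-)$. Hence $W_X\subseteq\rea(Q^-)$, and
therefore $W_X\subseteq\rea(E^-)$.
\end{proof}

\subsection{Selecting a result}

It remains to show that $\data_\rho(a)$ is not empty. Clause (d5) asks
for choices that depend continuously on the argument, and this is where
totality is used.

Fix a standard numbering $(e_k)$ of the compact elements of the
effectively given domain $D$ (see~\cite{SLG}). On codes, one can compute
the head constructor and the arguments of a compact element, and the
result of applying one compact element to another. A \emph{name} of
$a\in D$ is an element $c:\nat\Rightarrow\nat$ that maps numerals to
numerals in such a way that $(e_{c(n)})_n$ is increasing with supremum
$a$. The denotation of a closed program $M$ is computable uniformly in
$M$. So one can compute from $M$ a typed program $c_M$ denoting a name of
$\val{M}$. Here and below we use that partial recursive functions,
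relative to total oracles, are definable by typed programs.

\begin{lem}[Selection]\label{lem-sel}
For every $\rho$ one can compute a program
\[
 \vdash\sel_\rho:(\nat\Rightarrow\nat)\Rightarrow\rho\Rightarrow\rho^-
\]
such that $\sel_\rho\,c\,a\in\data_\rho(a)$ whenever $c$ is a name of
$a:\rho$.
\end{lem}
\begin{proof}
We need three typed operations on names. Let $c$ be a name of $a$.
\begin{itemize}
\item If $a=C(\vec a)$, then $\pi_i\,c$ is a name of $a_i$. It takes the
$i$th argument of each $e_{c(n)}$, or $\bot$ if $e_{c(n)}=\bot$.
\item If $a=\Amb(a_1,a_2)$, then $\mathsf{side}\,c$ searches for the
first $n$ such that $e_{c(n)}$ has an argument different from $\bot$, and
returns the position of such an argument. If $a=\Amb(\bot,\bot)$, it
diverges.
\item If $b:\sigma$ is total, then $\mathsf{app}_\sigma\,c\,b$ is a name
of $a\,b$. To define it, let $b|_n$ be the tree $b$ cut off at depth $n$.
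The $b|_n$ are compact and increasing, with supremum $b$. A code of
$b|_n$ is computed by a typed program that inspects $b$ according to
$\sigma$, and this terminates because $b$ is total. Let
$\mathsf{app}_\sigma\,c\,b$ map $n$ to a code of $e_{c(n)}\,(b|_n)$.
These elements increase, and their supremum is $a\,b$ by continuity.
\end{itemize}
Only finitely many types are reached from $\rho$ by unfolding and taking
components. We define $\sel$ for all of them by simultaneous recursion.
If $\rho$ contains no $\Am$, put $\sel_\rho\,c\,a\eqdef a$. Otherwise put
\begin{align*}
 \sel_{\Am(\sigma)}\,c\,\Amb(a_1,a_2)&\eqdef
   \sel_\sigma\,(\pi_i\,c)\,a_i\qquad\text{where }i=\mathsf{side}\,c,\\
 \sel_\rho\,c\,C(a_1,\ldots,a_k)&\eqdef
   C(\sel_{\rho_1}\,(\pi_1\,c)\,a_1,\ldots,\sel_{\rho_k}\,(\pi_k\,c)\,a_k),\\
 \sel_{\sigma\Rightarrow\sigma'}\,c\,a&\eqdef
   a\seq\lambda b.\,\sel_{\sigma'}\,(\mathsf{app}_\sigma\,c\,b)\,(a\,b).
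\end{align*}
The second equation is for sums and products, with $\rho_i$ the type of
the $i$th argument. The first two equations abbreviate case expressions,
so their result is $\bot$ if $a$, or $\mathsf{side}\,c$ in the first
equation, is $\bot$. All equations respect the stated types. In the
third, $\sigma^-=\sigma$ because $\Am$ occurs only at s.p.\ positions.

Consider the triples $(\rho,a,\sel_\rho\,c\,a)$ where $c$ names $a:\rho$.
If $\rho$ contains no $\Am$, the triple belongs to $\data_\rho$ by
Lemma~\ref{lem-data}~(2). Otherwise it satisfies (d1) if
$a\in\{\bot,\Amb(\bot,\bot)\}$. In the remaining cases, the three
equations show that it satisfies (d2), (d3) or (d5), with triples of the
same kind in the recursive positions. The condition $d:\rho^-$ in (d5)
holds by typing. The claim follows by coinduction.
\end{proof}

\begin{thm}[Program Extraction for tame formulas]\label{thm-det}
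Let $M$ be extracted from a $\CFP$ proof of a tame formula $A$.
\begin{enumerate}
\item Every element of $\data_{\tau(A)}(\val{M})$ realizes $A^-$ in $D$.
If $A$ is admissible, these elements are exactly the limits of the fair
computations of $M$ in the sense of~\cite{BT}.
\item One can compute a program $N$ with $\vdash N:\tau(A^-)$ and
$\val{N}\in\data_{\tau(A)}(\val{M})$. All fair computations of $N$ in the
sense of~\cite{BT} have the same limit $\val{N}$, and it realizes $A^-$
in $D$.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim of (1) follows from (F1) and
Theorem~\ref{thm-faithful}. The second follows from (F5),
Lemma~\ref{lem-data}~(2) and (F2). For (2), take
$N\eqdef\sel_{\tau(A)}\,c_M\,M$ and use Lemma~\ref{lem-sel}. Since
$\tau(A^-)=\tau(A)^-$ contains no $\Am$, (F2) shows that $\val{N}$ is the
only limit.
\end{proof}

By Lemma~\ref{lem-tame}~(2), part (1) contains the Program Extraction
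Theorem of~\cite{BT}.

\section{Application and counterexamples}\label{sec-limits}

\subsection{Infinite Gray code}

Over the real numbers, let $\mathbf t(x)=1-2|x|$ and
$\mathbf D(x)\eqdef x\ne0\to(x\le0\lor x\ge0)$, and let $\mathbf{SD}(d)$
be the disjunction saying that $d\in\{-1,0,1\}$. Gray code, signed digits
and concurrent signed digits are described by
\begin{align*}
 \mathbf G(x)&\eqnu|x|\le1\land\mathbf D(x)\land\mathbf G(\mathbf t(x)),\\
 \mathbf S(x)&\eqnu|x|\le1\land\exists d\in\mathbf{SD}\ \mathbf S(2x-d),\\
 \mathbf S_2(x)&\eqnu|x|\le1\land
    \Conc(\exists d\in\mathbf{SD}\ \mathbf S_2(2x-d)).
\end{align*}
It is known that $\IFP$ proves $\mathbf S\subseteq\mathbf G$~\cite{IFP}
and $\CFP$ proves $\mathbf G\subseteq\mathbf S_2$~\cite{BT}.
Theorem~\ref{thm-pe} applies to the second formula as it stands, and
yields a function in $\|\mathbf G\subseteq\mathbf S\|$.

By Lemma~\ref{lem-erase}, $\CFPe$ even proves that $\mathbf G$ and
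$\mathbf S$ are equivalent. Hence $\mathbf S$ may be replaced by
$\mathbf G$ at any position in any $\IFP$ theorem, and
Theorem~\ref{thm-pe} gives a correct program for the result. The original
proof is reused without inserting $\Conc$ into it.

\subsection{Negative restrictions and partial data}

\begin{prop}\label{prop-neg}
There is a $\CFP$ theorem $A$, with restrictions at negative positions,
such that $A^-$ has no realizer in $V$ or in $D$.
\end{prop}
\begin{proof}
Let $B\eqdef x=0\lor x\ne0$. By Conc-lem, $\CFP$ proves
\[
 A\eqdef\forall x\,(\rt{x=0}{B}\to\rt{x\ne0}{B}\to\Conc(B)).
\]
In $\IFP$, $A^-$ implies $\forall x\,B$. By Theorem~\ref{thm-sound} or
(F1), a realizer of $A^-$ would give one of $\forall x\,B$. That realizer
would be $\Left$ because of $x=0$, and $\Right$ because of $x=1$.
\end{proof}

The next example is a finite instance of Tsuiki's observation that
reading Gray code requires nondeterminism~\cite{Tsuiki}.

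\begin{prop}\label{prop-partial}
The formula
\[
 A\eqdef\forall x\,\bigl(\mathbf D(x)\land\mathbf D(\mathbf t(x))\to
   \Conc((x\le0\lor x\ge0)\lor|x|\le1/2)\bigr)
\]
is provable in $\CFP$ and satisfies (T1), but $A^-$ has no realizer in
$D$.
\end{prop}
\begin{proof}
Provability is shown in~\cite[Section~5.1]{BT}. Abbreviate $\Left$ and
$\Right$ to $l$ and $r$. The pairs
\[
 (r,l)\sqsupseteq(r,\bot)\sqsubseteq(r,r)\sqsupseteq(\bot,r)
 \sqsubseteq(l,r)\sqsupseteq(l,\bot)\sqsubseteq(l,l)
\]
realize the premise for $x=1,\frac12,\frac14,0,-\frac14,-\frac12,-1$. A
realizer of $A^-$ is monotone and maps these pairs to maximal elements of
$D$, so it maps them all to the same element. But the conclusion has no
realizer that works for both $x=1$ and $x=-1$.
\end{proof}

\begin{rem}
For this $A$, the formula $\neg A^-$ is realizable in $D$. By
Theorem~\ref{thm-pe} it is not realizable in $V$. It is its own erasure.
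So Theorem~\ref{thm-pe} could not have been obtained from a faithfulness
theorem that transfers arbitrary realizers from $D$ to $V$. The example
also shows that Conc-elim is not realizable in $D$.
\end{rem}

\subsection{Total functionals}

One might expect that only partial inputs stand in the way of a
deterministic realizer. We show that total inputs of type two do so as
well.

Take sorts for natural numbers $n$, sequences $g$ of natural numbers,
binary sequences $\alpha$, and maps $F$ from sequences to $\{0,1\}$. The
axioms are the true nc formulas. For $i\in\{0,1\}$, let $h_i(\alpha)$ be
the sequence that maps $n$ to the least $m\ge n$ with $\alpha(m)=i$, or
to $0$ if there is none. With $\Bit$ as in the introduction, define
\begin{align*}
 \NN(n)&\eqmu n=0\lor\exists m\,(n=m+1\land\NN(m)), &
 \mathbf{Str}(\alpha,n)&\eqnu\Bit(\alpha(n))\land\mathbf{Str}(\alpha,n+1),\\
 \mathbf T_1(g)&\eqdef\forall n\,(\NN(n)\to\NN(g(n))), &
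 W_i(\alpha,n)&\eqmu\alpha(n)\ne i\to W_i(\alpha,n+1),\\
 \mathbf T_2(F)&\eqdef\forall g\,(\mathbf T_1(g)\to\Bit(F(g))), &
 I_i(\alpha)&\eqdef\forall n\,W_i(\alpha,n).
\end{align*}
The Harrop formula $I_i(\alpha)$ says that $\alpha$ takes the value $i$
infinitely often. Put $C_{ij}\eqdef I_i(\alpha)\to F(h_i(\alpha))=j$.

\begin{thm}\label{thm-typetwo}
The formula
\[
 A\eqdef\forall F\,\forall\alpha\,\bigl(\mathbf T_2(F)\to
   \mathbf{Str}(\alpha,0)\to
   \Conc((C_{00}\lor C_{01})\lor(C_{10}\lor C_{11}))\bigr)
\]
is provable in $\CFP$ and satisfies (T1), but $A^-$ has no realizer in
$D$.
\end{thm}
\begin{proof}
Assume the two premises. Induction on $W_i$ proves
\[
 W_i(\alpha,n)\to\NN(n)\land\mathbf{Str}(\alpha,n)\to\NN(h_i(\alpha)(n)).
\]
Indeed, $\mathbf{Str}(\alpha,n)$ decides whether $\alpha(n)=i$. If so,
$h_i(\alpha)(n)=n$. If not, $h_i(\alpha)(n)=h_i(\alpha)(n+1)$ and the
induction hypothesis applies. Induction on $\NN$ proves
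$\NN(n)\to\mathbf{Str}(\alpha,n)$. Hence $I_i(\alpha)$ implies
$\mathbf T_1(h_i(\alpha))$, and therefore $C_{i0}\lor C_{i1}$. Clearly
$\neg I_i(\alpha)$ implies $C_{i0}\land C_{i1}$. By Rest$^+$ we obtain
$\rt{I_i(\alpha)}{(C_{i0}\lor C_{i1})}$ for both $i$. The true nc formula
$\forall\alpha\,\neg(\neg I_0(\alpha)\land\neg I_1(\alpha))$ gives
$\neg\neg(I_0(\alpha)\lor I_1(\alpha))$, and (F6) completes the proof of
$A$.

Suppose that $G\in D$ realizes $A^-$. Identify the bits $0,1$ with
$\Left,\Right$, and a binary sequence $\alpha$ with the stream that
realizes $\mathbf{Str}(\alpha,0)$. Let $o_{ij}$ be the element of $D$
that selects the disjunct $C_{ij}$. The four elements $o_{ij}$ are
compact and maximal.

The constant function $z$ with value $0$ realizes $\mathbf T_2(F_0)$,
where $F_0$ is constantly $0$. So $G\,z\,0^\omega=o_{ij}$ for some $i,j$.
By continuity there is $k$ such that $G\,z\,\alpha=o_{ij}$ for every
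$\alpha$ beginning with $0^k$. Let $\beta\eqdef0^k(1-i)^\omega$.

For $u\in D$, let $z_m\,u$ be $0$ if $u\,\underline k$ is one of the
numerals $\underline0,\ldots,\underline m$, and $\bot$ otherwise. The
$z_m$ are continuous and increasing. Their supremum $z'$ lies below $z$
and also realizes $\mathbf T_2(F_0)$. So $G\,z'\,\beta$ is one of the four
maximal elements, and it lies below $G\,z\,\beta$. Thus
$G\,z'\,\beta=o_{ij}$. By continuity there is $m\ge k$ such that
\begin{equation}\label{eq-finite}
 G\,z_m\,\alpha=o_{ij}\quad\text{for every $\alpha$ beginning with }
 \beta(0)\ldots\beta(m).
\end{equation}

Now let $\gamma\eqdef\beta(0)\ldots\beta(m)\,i^\omega$. Let $F(g)$ be $0$
if $g(k)\le m$, and $1-j$ otherwise. Extend $z_m$ to a function $z''$
that returns $1-j$ whenever $u\,\underline k$ is a numeral greater than
$\underline m$. Then $z''$ realizes $\mathbf T_2(F)$, and
$G\,z''\,\gamma=o_{ij}$ by (\ref{eq-finite}). Hence $C_{ij}$ holds for
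$F$ and $\gamma$. But $I_i(\gamma)$ holds and $h_i(\gamma)(k)=m+1$, so
$F(h_i(\gamma))=1-j$. This is a contradiction.
\end{proof}

The formulas of Proposition~\ref{prop-partial} and
Theorem~\ref{thm-typetwo} each fail to be tame because of a single
premise. Theorem~\ref{thm-pe} applies to both.

\section{Conclusion}\label{sec-conclusion}

Admissibility is not needed for extracting correct concurrent programs.
Once functions may be nondeterministic and choices are shared, the
concurrency operator can be deleted at every position, and only negative
restrictions have to stay. If functions are required to lie in $D$,
concurrency can still be removed from functions on total data, but in
general not from functions on partial data or on total functionals.

\subsection{Related work}

The logic, its extraction procedure and the relation $\data$ are due to
Berger and Tsuiki~\cite{BT}; an earlier approach is~\cite{Berger16}.
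Their Faithfulness Theorem is the model for
Theorem~\ref{thm-faithful}. The operation $\mathsf{side}$ follows their
proof that $\data(a)$ is nonempty, which chooses the thread that appears
first along a chain of compact approximations. The conference version
of~\cite{BT} also assumes admissibility and does not allow restrictions
in the formula proved.

Spreen and Berger~\cite{SB}, and Berger, Seisenberger, Spreen and
Tsuiki~\cite{BSST}, compose concurrent programs by means of an iterated
concurrency operator. In~\cite{SB} it is used to prove the equivalence of
concurrent variants of $\mathbf S$ and $\mathbf G$. In $\CFPe$ the
original predicates are equivalent. It is noted in~\cite{SB} that races
can be sequentialized by dovetailing once an operational semantics is
fixed. Theorem~\ref{thm-pe} concerns all fair schedules instead.
Theorem~\ref{thm-det} does use dovetailing, and its point is that the
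result is an element of $D$, independent of how its arguments are
computed.

Sharing of choices is a familiar design for nondeterministic functional
languages~\cite{SS}, and call-by-need calculi with McCarthy's operator
are studied in~\cite{MSC,SSS}. Realizability in which all results of an
application must be realizers appears in the relational and monadic
combinatory algebras of~\cite{CAT,CGKM}. Classical realizability has been
developed for call-by-need~\cite{MH} and for
nondeterminism~\cite{Geoffroy}. Our model combines demonic application
with fair bottom-avoiding choice and with infinite, partial data.
Theorem~\ref{thm-typetwo} is in the spirit of Schr\"oder's result that
the Kleene--Kreisel space of type two has too few clopen
sets~\cite{Schroeder}, although the proof does not use it.

\subsection{Limitations}

Realizability in $V$ omits the typing conditions of~\cite{BT}, and our
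correctness proofs are carried out in ordinary mathematics, not in a
formal realizability theory. At higher types the result of one $\pick$
may feed a thread of another, so Theorem~\ref{thm-pe} does not bound the
number of active threads. Finally, tameness is a sufficient condition.
We do not characterize the individual theorems $A$ for which $A^-$ has a
realizer in $D$.

\end{document}
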